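\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ML}{\mathscr{M\!L}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\boldpoint}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\sboldpoint}[1]{\smallskip\par\noindent\textbf{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Schwarzian as an orthogonal projection]{The Schwarzian of a
Grafted Surface as an Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measured lamination determines two holomorphic quadratic differentials on
a compact Riemann surface: its Hubbard--Masur differential, and the
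Schwarzian of the $\CP^1$ structure grafted along it. Dumas proved that the
first is $-2$ times the second, up to an error of square-root order.

We give a short, elementary proof of this theorem. Stokes' theorem
identifies the Schwarzian with an orthogonal projection of an explicit
differential, and a length--area argument does the rest.

As an application of the same computation, we show that the constant in the
theorem can be chosen to depend only on the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two, with underlying
smooth surface $S$. This paper concerns two homeomorphisms from the space
$\ML(S)$ of measured laminations to the space $Q(X)$ of holomorphic
quadratic differentials.

The \emph{foliation map} $\phi_F$ sends $\lambda$ to the differential whose
horizontal foliation is equivalent to $\lambda$. The \emph{Thurston map}
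$\phi_T$ sends $\lambda$ to the Schwarzian derivative of the $\CP^1$
structure on $X$ with grafting lamination $\lambda$. We give a simple proof
of the following comparison between them.

\begin{thm}[{Dumas \cite[Thm.~1.1]{D:schwarzian}}]
\label{thm:main}
There is a constant $C(X)$, depending only on $X$, such that every
$\lambda \in \ML(S)$ satisfies
\[
\| 2\phi_T(\lambda) + \phi_F(\lambda) \|_1
\le C(X) \left( 1 + \sqrt{\|\phi_F(\lambda)\|_1} \right).
\]
\end{thm}

As in \cite{D:schwarzian}, we reduce to the case of closed curves and
compare both differentials with the \emph{grafting differential} $\Phi$,
which is supported on the grafted cylinder. The two comparisons are made by
different means, which we now describe.

\boldpoint{The Schwarzian derivative.}
Dumas observed that $2\phi_T(\lambda) + \Phi$ is four times the
Osgood--Stowe Schwarzian tensor \cite{OS} of the Thurston metric $\rho$
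relative to the hyperbolic metric $\rho_0$ \cite[Thm.~7.1]{D:schwarzian};
see also \cite{Schlenker}. His proof, the only previous one we know, then
estimates this tensor on a small disk \cite[\S\S8--11]{D:schwarzian}. The
estimate uses compactness and H\"older regularity of nonpositively curved
metrics, concentration of curvature, the weak Harnack inequality, and
elliptic regularity.

Our main observation is that the tensor does not have to be estimated. It
is \emph{exactly orthogonal} to $Q(X)$ for the inner product
\[
\langle \alpha, \beta \rangle
= \int_X \frac{\alpha \bar\beta}{\rho_0\, \rho},
\]
which uses one factor of each metric (Theorem \ref{thm:orthogonal}). The
reason is that the Schwarzian equation is linear in $1/\rho$. This
linearization appears in \cite{OS}, and is the analogue for metrics of the
classical linear equation satisfied by $(f')^{-1/2}$.

\boldpoint{Length and area.}
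The comparison of $\Phi$ with $\phi_F(\lambda)$ used in
\cite{D:schwarzian} comes from \cite{D:antipodal}, and rests on harmonic
maps to $\R$-trees and an inequality of Korevaar and Schoen. We prove what
is needed by integrating over two families of closed curves (Lemma
\ref{lem:length-area}). The method is the classical one behind the minimal
norm property \cite{Gardiner}. Dumas and Wolf make a closely related
comparison between the grafted cylinder and the Jenkins--Strebel
differential in \cite[\S6]{DW}, and the inequalities between hyperbolic and
extremal length that we recover are due to Tanigawa \cite{Tanigawa}.

\boldpoint{Application.}
With a little more work, the dependence on $X$ and the additive constant
can both be removed.

\begin{thm}
\label{thm:uniform}
For every conformal structure $X$ on $S$ and every $\lambda \in \ML(S)$,
\[
\| 2\phi_T(\lambda) + \phi_F(\lambda) \|_1
\le \tfrac{15}{2} \sqrt{2\pi |\chi(S)| \; \|\phi_F(\lambda)\|_1}.
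\]
\end{thm}

\boldpoint{Outline of the paper.}
\sboldpoint{\S\S\ref{sec:maps}--\ref{sec:metric}} recall the two maps and
the geometry of a grafted surface. No estimate from the papers discussed
above is assumed.

\sboldpoint{\S\S\ref{sec:orthogonality}--\ref{sec:length-area}} prove the
orthogonality relation and the length--area estimate.

\sboldpoint{\S\ref{sec:proof}} deduces Theorem \ref{thm:main} by the
Cauchy--Schwarz inequality.

\sboldpoint{\S\ref{sec:uniform}}, which is not needed for the main theorem,
proves Theorem \ref{thm:uniform}.

\boldpoint{Notational conventions.}
We use the same letter for a conformal metric $\sigma(z)|dz|$, or a
quadratic differential $\psi(z)\,dz^2$, and for its coefficient in a local
coordinate. Area densities such as $\sigma^2$ and $|\psi|$ are integrated
against Lebesgue measure in that coordinate. The hyperbolic metric of $X$
is $\rho_0$, and
\[
a = \int_X \rho_0^2 = 2\pi|\chi(S)|, \qquad
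\|\psi\|_1 = \int_X |\psi|, \qquad
\|\psi\|_\infty = \sup_X \frac{|\psi|}{\rho_0^2}.
\]
A \emph{Fuchsian coordinate} $z$ is a local inverse of a universal covering
$\DD \to X$. In such a coordinate, $1/\rho_0 = (1-|z|^2)/2$.

\section{The foliation map and the Thurston map}
\label{sec:maps}

We begin with the standard facts that define the two maps.

By the theorem of Hubbard and Masur \cite{HM}, each $\lambda \in \ML(S)$ is
equivalent to the horizontal foliation, with transverse measure
$|\im\sqrt{\phi}|$, of a unique $\phi = \phi_F(\lambda) \in Q(X)$. The map
$\phi_F$ is a homeomorphism.

When $\lambda = t\gamma$ is a simple closed curve with weight $t>0$, this
$\phi$ is a Jenkins--Strebel differential \cite[\S21]{Strebel}. That is,
the complement of a finite graph in $(X,|\phi|^{1/2})$ is a Euclidean
cylinder of height $t$, swept out by closed horizontal trajectories
homotopic to $\gamma$. Let $c$ be their common length, so that
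$\|\phi\|_1 = tc$. A closed curve transverse to a measured foliation has
the least transverse measure in its free homotopy class
(\cite[Expos\'e~5]{FLP}, \cite[\S24]{Strebel}). Applied to a closed
horizontal trajectory and the vertical foliation, this gives
\begin{equation}
\label{eqn:width}
\int_{\gamma'} |\re \sqrt{\phi}| \ge c
\quad \text{for every smooth closed curve $\gamma'$ homotopic to $\gamma$.}
\end{equation}

By theorems of Thurston (see \cite{KT}) and Scannell--Wolf \cite{SW}, for
each $\lambda$ there is a unique marked hyperbolic surface $Y$ such that
the grafted $\CP^1$ surface $\Gr_\lambda Y$ has conformal structure $X$.
Moreover, $\lambda \mapsto \Gr_\lambda Y$ is a homeomorphism onto the space
of $\CP^1$ structures on $X$. If $w$ is a projective chart of
$\Gr_\lambda Y$, written as a function of a Fuchsian coordinate $z$, then
\[
\phi_T(\lambda) = \Sch(w) = \left[ \left(\frac{w''}{w'}\right)'
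- \frac12 \left(\frac{w''}{w'}\right)^2 \right] dz^2 .
\]

Thus $\phi_F$ and $\phi_T$ are both continuous. Since weighted simple
closed curves are dense in $\ML(S)$ \cite{FLP}, \emph{it suffices to prove
Theorems \ref{thm:main} and \ref{thm:uniform} for $\lambda = t\gamma$.} We
fix such a lamination for the rest of the paper. Let $\ell$ be the length
of the geodesic $\gamma$ on $Y$, and put
\[
\phi_F = \phi_F(t\gamma), \qquad \phi_T = \phi_T(t\gamma), \qquad
E = \|\phi_F\|_1 = tc, \qquad L = t\ell .
\]

\section{The geometry of a grafted surface}
\label{sec:metric}

The surface $X$ is obtained by cutting $Y$ along $\gamma$ and inserting the
cylinder
\[
A = \{ \zeta = x+iy \;:\; x \in \R/\ell\Z, \ 0<y<t \}.
\]
Let $H = X \setminus \overline{A}$, a copy of $Y \setminus \gamma$. The
projective structure is given on $A$ by the charts $w = e^\zeta$, and on
$H$ by local isometries from $Y$ to the hyperbolic disk $\DD$.

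The \emph{Thurston metric} $\rho$ equals $|d\zeta|$ on $A$ and the
hyperbolic metric of $Y$ on $H$. The \emph{grafting differential} $\Phi$
equals $d\zeta^2$ on $A$ and vanishes elsewhere. Hence
\begin{equation}
\label{eqn:areas}
|\Phi| \le \rho^2, \qquad \|\Phi\|_1 = L, \qquad \int_X \rho^2 = L + a .
\end{equation}
Collapsing $A$ onto $\gamma$ is a $1$-Lipschitz map $(X,\rho) \to Y$
compatible with the markings, so
\begin{equation}
\label{eqn:length}
\int_{\gamma'} \rho \ge \ell
\quad \text{for every smooth closed curve $\gamma'$ homotopic to $\gamma$.}
\end{equation}

The coordinate $\zeta$ extends a little beyond $\partial A$, with
$\rho = |d\zeta|/\cos y$ for $y \le 0$ and $\rho = |d\zeta|/\cos(y-t)$ for
$y \ge t$. So $\rho$ is $C^1$ on $X$, and smooth up to $\partial A$ from
each side. This is enough for the boundary terms along $\partial A$ to
cancel in every integration by parts below. In particular, since $\rho$ has
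curvature $-1$ on $H$ and $0$ on $A$, the function $u = \log(\rho/\rho_0)$
satisfies
\begin{equation}
\label{eqn:curvature}
\Delta u = \mathbf{1}_H\, \rho^2 - \rho_0^2
\end{equation}
in the sense of distributions. We will need the following case of the
Ahlfors--Schwarz lemma.

\begin{lem}
\label{lem:schwarz}
We have $\rho \ge \rho_0$.
\end{lem}

\begin{proof}
On the open set $\{u<0\}$ the right side of \eqref{eqn:curvature} is
negative, so there $u$ is superharmonic and nowhere locally constant. By
the minimum principle, the minimum of $u$ on $X$ is not negative.
\end{proof}

\section{Orthogonality and the Schwarzian}
\label{sec:orthogonality}

In this section we show that $-2\phi_T$ is the orthogonal projection of
$\Phi$ to $Q(X)$, for the inner product of the introduction.

\begin{thm}[Orthogonality]
\label{thm:orthogonal}
For every $\psi \in Q(X)$,
\[
\int_X \frac{(2\phi_T + \Phi)\, \bar\psi}{\rho_0\,\rho} = 0 .
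\]
\end{thm}

\begin{proof}
We first rederive the local formula of \cite[Thm.~7.1]{D:schwarzian},
working away from $\partial A$. For a holomorphic coordinate $z$, write
$\rho = e^{s}|dz|$ and set
\[
B^{(z)} = (s_{zz} - s_z^2)\,dz^2 = -\rho\,(\rho^{-1})_{zz}\,dz^2 .
\]
If $w = w(z)$ is another coordinate and $\rho = e^{r}|dw|$, then
$s = r\circ w + \log|w'|$ and $s_z = r_w w' + w''/(2w')$. Differentiating
again gives
\[
B^{(z)} = B^{(w)} + \tfrac12 \Sch(w).
\]
Take $z$ to be Fuchsian and $w$ to be one of the projective charts of
\S\ref{sec:metric}. In the coordinate $w$, the function $\rho^{-1}$ equals
$(1-|w|^2)/2$ on $H$ and $|w|$ on $A$. Thus $B^{(w)}$ equals $0$ on $H$ and
$dw^2/(4w^2)$ on $A$, which is to say $B^{(w)} = \Phi/4$. In the coordinate
$z$ we therefore have
\[
(\rho^{-1})_{zz} = -\tfrac14 (2\phi_T+\Phi)\,\rho^{-1},
\qquad (\rho_0^{-1})_{zz} = 0 .
\]

Now form the Wronskian
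\[
W = \rho_0^{-1} (\rho^{-1})_z - \rho^{-1} (\rho_0^{-1})_z
  = \rho_0^{-2}\,(\rho_0/\rho)_z .
\]
The two linear equations give
\begin{equation}
\label{eqn:wronskian}
\frac{2\phi_T+\Phi}{\rho_0\,\rho} = -4\,W_z .
\end{equation}
Since $\rho_0/\rho$ is a $C^1$ function on $X$, the expression
$\omega = W\bar\psi\,d\bar z$ defines a continuous $1$-form on $X$, smooth
up to $\partial A$ from each side. Because $\psi$ is holomorphic,
$d\omega = W_z\bar\psi\,dz\wedge d\bar z$. Stokes' theorem on $A$ and on
$H$ gives $\int_X d\omega = 0$, which is the assertion.
\end{proof}

\section{The length--area estimate}
\label{sec:length-area}

Next we compare $\Phi$ with $\phi_F$ through their square roots. Put
\[
\delta = \min_{\pm} \bigl| \sqrt{\phi_F} \pm \sqrt{\Phi} \bigr| .
\]
This does not depend on the choice of roots, and it transforms like a
conformal metric.

\begin{lem}
\label{lem:length-area}
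We have $\displaystyle \int_X \delta^2 \le L - E \le a$.
\end{lem}

\begin{proof}
On $H$ we have $\delta^2 = |\phi_F|$. On $A$, in the coordinate $\zeta$, we
have $\delta^2 = |\phi_F| + 1 - 2|\re\sqrt{\phi_F}|$. Applying
\eqref{eqn:width} to the horizontal circles of $A$,
\[
\int_X \delta^2
= E + L - 2\int_0^t\!\!\int_0^\ell \bigl|\re\sqrt{\phi_F}\bigr|\,dx\,dy
\le E + L - 2tc = L - E .
\]
For the second inequality, apply \eqref{eqn:length} to the closed
horizontal trajectories of $\phi_F$ and integrate over the height of their
cylinder. With \eqref{eqn:areas}, this gives
\begin{equation}
\label{eqn:tanigawa}
L = t\ell \le \int_X \rho\,|\phi_F|^{1/2} \le \sqrt{E\,(L+a)} .
\end{equation}
The right side is at most $\frac12(E+L+a)$, so $L - E \le a$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Factoring a difference of squares and using $|\Phi| \le \rho^2$, we have
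$|\phi_F - \Phi| \le \delta(\delta + 2\rho)$. Lemmas \ref{lem:schwarz} and
\ref{lem:length-area} and the Cauchy--Schwarz inequality then give
\[
\int_X |\phi_F - \Phi|\,\frac{\rho_0}{\rho}
\le \int_X \delta^2 + 2\int_X \delta\rho_0 \le 3a .
\]
Let $\psi = 2\phi_T + \phi_F \in Q(X)$. Since
$\psi = (2\phi_T+\Phi) + (\phi_F-\Phi)$, Theorem \ref{thm:orthogonal} shows
that
\[
\int_X \frac{|\psi|^2}{\rho_0\,\rho}
= \int_X \frac{(\phi_F-\Phi)\,\bar\psi}{\rho_0\,\rho}
\le 3a\,\|\psi\|_\infty .
\]
Two more applications of Cauchy--Schwarz yield
\[
\|\psi\|_1^2
\le \int_X \frac{|\psi|^2}{\rho_0\,\rho} \; \int_X \rho_0\,\rho
\le 3a\,\|\psi\|_\infty \sqrt{a\,(L+a)} .
\]
The space $Q(X)$ is finite-dimensional, so
$\|\cdot\|_\infty \le M(X)\,\|\cdot\|_1$ on it for some constant $M(X)$.
As $L \le E + a$, we conclude that
\[
\|2\phi_T+\phi_F\|_1 \le 3a^{3/2} M(X) \sqrt{\|\phi_F\|_1 + 2a}.
\]
This is the required bound for $\lambda = t\gamma$, with
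$C(X) = 5a^2M(X)$. It extends to all of $\ML(S)$ by continuity, as noted in
\S\ref{sec:maps}.
\end{proof}

\section{Application: A bound depending only on the genus}
\label{sec:uniform}

The conformal structure entered the last estimate only through $M(X)$. To
remove it, we use \eqref{eqn:wronskian} with the weight $\rho_0^{-2}$ in
place of $(\rho_0\rho)^{-1}$. The projection to $Q(X)$ for this weight is
known to have $L^1$ norm at most $3$ (see \cite{Bers}); we include the
short argument. The change of weight costs a term equal to the Dirichlet
energy of $u = \log(\rho/\rho_0)$. Our bound for that energy parallels the
$W$-volume estimates of Bridgeman and Bromberg \cite{BB:bound,BB:epstein}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\psi = 2\phi_T+\phi_F$ and $\eta = \phi_F - \Phi - 4u_z^2\,dz^2$.
Substituting $W = -\rho_0^{-2}e^{-u}u_z$ in \eqref{eqn:wronskian} and
multiplying by $e^u$ gives
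\begin{equation}
\label{eqn:divergence}
(\psi - \eta)\,\rho_0^{-2} = 4\,(\rho_0^{-2}u_z)_z .
\end{equation}

We claim that $\|\psi\|_1 \le 3\|\eta\|_1$. Given $p \in X$, lift to $\DD$
so that $0$ lies over $p$. The functions $|u_z|/\rho_0$, $|\psi|/\rho_0^2$
and $|\eta|/\rho_0^2$ are bounded, since they descend to bounded functions
on $X$. In particular $\rho_0^{-2}u_z \to 0$ uniformly at $\partial\DD$, so
the right side of \eqref{eqn:divergence} has integral zero over $\DD$. By
the mean value property,
\[
\frac{\pi}{3}\,\psi(0) = \int_\DD \psi\,(1-|z|^2)^2
= \int_\DD \eta\,(1-|z|^2)^2 .
\]
Here $\rho_0(0) = 2$ and $1-|z|^2 = \cosh^{-2}(d(0,z)/2)$, where $d$ is
hyperbolic distance. Summing over fundamental domains, we obtain
\[
\frac{|\psi|}{\rho_0^2}(p) \le 3\int_X k(p,\cdot)\,|\eta|,
\qquad
k(p,q) = \frac{1}{4\pi}\sum_{g\in\pi_1(X)}
\cosh^{-4}\frac{d(\tilde p, g\tilde q)}{2},
\]
where $\tilde p,\tilde q$ are lifts of $p,q$. The kernel $k$ is symmetric,
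and
\[
\int_X k(p,\cdot)\,\rho_0^2
= \frac1{4\pi}\int_\DD (1-|z|^2)^2\rho_0^2 = 1 .
\]
Integrating over $p$ with respect to $\rho_0^2$ proves the claim.

It remains to bound the two parts of $\eta$. Lemma \ref{lem:length-area}
implies $E \le L$, and \eqref{eqn:tanigawa} is equivalent to
$L(L-E) \le aE$. Hence
\[
\|\phi_F-\Phi\|_1
\le \int_X \delta\,\bigl(|\phi_F|^{1/2}+|\Phi|^{1/2}\bigr)
\le \sqrt{L-E}\,\bigl(\sqrt E+\sqrt L\bigr) \le 2\sqrt{aE}.
\]
For the other part, multiply \eqref{eqn:curvature} by $u \ge 0$, integrate
by parts, and apply Jensen's inequality to $e^{2u} = \rho^2/\rho_0^2$:
\[
\int_X 4|u_z|^2 = \int_X |\nabla u|^2
= \int_X u\rho_0^2 - \int_H u\rho^2
\le \int_X u\rho_0^2
\le \frac a2\log\Bigl(1+\frac La\Bigr).
\]
Since $\log(1+x) \le x/\sqrt{1+x}$ for $x \ge 0$, the last expression is at
most $\frac12\sqrt{a}\,L/\sqrt{L+a}$, which is at most $\frac12\sqrt{aE}$
by \eqref{eqn:tanigawa}. Altogether,
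\[
\|\psi\|_1 \le 3\|\eta\|_1 \le \tfrac{15}{2}\sqrt{aE}. \qedhere
\]
\end{proof}

\end{document}
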